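\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Double recurrence for actions of arbitrary infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By decomposing stationary states we prove that Roth's theorem, in the form of double recurrence, holds for every measure preserving action of every infinite group. For a class of groups which includes the Kazhdan groups and the finitely generated torsion groups, we also determine the limit of the corresponding double averages along any nondegenerate random walk.
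\end{abstract}

\maketitle
\tableofcontents
\setcounter{secnumdepth}{1}

\section*{Introduction}

Roth's theorem on three-term progressions in dense sets of integers has a dynamical counterpart, due to Furstenberg \cite{F}, which also explains what governs the number of progressions.

\begin{theorem}\label{thm:F}
Let $T$ be an ergodic measure preserving transformation of a probability space $(X,\nu)$. For bounded $f_1,f_2$ the averages $\frac1N\sum_{n=1}^N f_1(T^nx)f_2(T^{2n}x)$ converge in $L^2$, and the limit depends only on the projections of $f_1,f_2$ to the Kronecker factor. If $\nu(A)>0$ then $\nu(A\cap T^{-n}A\cap T^{-2n}A)>0$ for a set of $n$ of positive lower density.
\end{theorem}

Furstenberg and Glasner \cite{FG} ask how far such recurrence extends. For which actions of a group $G$ does every set $A$ of positive measure admit an element $g\ne\id$ with
\[
\nu(A\cap g^{-1}A\cap\dots\cap g^{-k}A)>0\ ?
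\]
They show that stationary actions have this property if $G$ is OU (order unbounded), that is, not of bounded exponent. The progression is found by applying Szemer\'edi's theorem inside a long cyclic subgroup. There are, however, infinite groups whose abelian subgroups all have bounded order, such as the free Burnside groups of large odd exponent and the Tarski monsters. For these groups the reduction is unavailable even when $\nu$ is invariant, and recurrence can really fail. We shall see that for every prime $p\ge665$ some infinite group has a measure preserving action and a set $A$ of positive measure with
\[
\nu(A\cap g^{-1}A\cap g^{-p}A)=0\qquad\text{for all }g\ne\id .
\]

Our main result, theorem \ref{thm:main}, is that this never happens for Roth's configuration. \emph{For every $\delta>0$ there is $c(\delta)>0$ such that, in any measure preserving action of any infinite group, a set with $\nu(A)\ge\delta$ satisfies}
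\[
\nu(A\cap g^{-1}A\cap g^{-2}A)\ge c(\delta)
\]
\emph{for infinitely many $g$.} The substance of the proof is an analogue of theorem \ref{thm:F} in which $g$ follows a random walk (theorem \ref{thm:CR}). It holds for all countable groups with only countably many finite dimensional irreducible unitary representations, with no amenability, symmetry or moment assumption. The method also treats mixing actions, and for Kazhdan groups it gives convergence which is uniform in the action. It does use the invariance of $\nu$. For general stationary actions the case $k=2$ of the question remains open, and we obtain only proposition \ref{prop:stat}.

The non-commutative Roth theorems of Bergelson, McCutcheon and Zhang \cite{BMZ} and of Bergelson and McCutcheon \cite{BM} concern two commuting actions of $G$. They do not apply to the pair $g,g^2$ in a non-abelian group. For amenable groups the averages of $\nu(A\cap g^{-2}A)$ are studied by Bergelson and Rodr\'iguez-Mart\'in \cite{BR}, and for the existence of progressions in finite groups see Solymosi \cite{S}. Closest to our argument is the work of Tao \cite{T}, Peluse \cite{P}, and Bhangale, Harsha and Roy \cite{BHR} on finite quasirandom groups. From them we take the idea that two applications of the Cauchy--Schwarz inequality lead to an average over a conjugacy class. They evaluate this average by characters, using the two-sided invariance of counting measure. On a non-amenable group there is no invariant mean, and we use instead the stationary states studied in \cite{HK,BH,BA}.

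We now fix notation. Until section \ref{sec:main}, $G$ is a countable group and $\mu$ is a probability measure whose support generates $G$ as a semigroup. Representations are unitary. A \emph{system} is a measure preserving action of $G$ on a probability space $(X,\nu)$. We write $T_gf(x)=f(gx)$, and the bounded functions which we average are real valued. Put
\[
\mu_N=\frac1N\sum_{n=1}^N\mu^{*n},\qquad \E^N_g\,\phi(g)=\sum_{g\in G}\mu_N(g)\phi(g).
\]
The only invariance available to us is
\begin{equation}\label{inv}
\|\mu^{*j}*\mu_N*\mu^{*k}-\mu_N\|_1\le 2(j+k)/N .
\end{equation}

\begin{definition}
A bounded function $\phi$ on $G$ is \emph{null} if $\E^N_g|\phi(g)|\to0$. A subset of $G$ is null if its indicator is. The \emph{lower density} of $E\subset G$ is $\liminf_N\mu_N(E)$.
\end{definition}

If $\sigma$ is a representation, then by strict convexity the fixed vectors of the contraction $\sum_s\mu(s)\sigma(s)$ are the $G$-invariant vectors. Von Neumann's theorem therefore takes the following form.

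\begin{theorem}[Mean ergodic theorem (MET)]
The operators $\E^N_g\sigma(g)$ and $\E^N_g\sigma(g^{-1})$ converge strongly to the orthogonal projection on the invariant vectors.
\end{theorem}

We shall use some standard consequences. The measures $\mu_N$ converge to Haar measure on the Bohr compactification $K$ of $G$. Cosets of a subgroup $L$ of infinite index are null, as one sees from $\ell^2(G/L)$.

Call a vector $\xi$ \emph{compact} if it lies in the closed span of the finite dimensional subrepresentations, and \emph{weakly mixing} if it is orthogonal to this span. By the MET, the operators $\E^N_g\langle\,\cdot\,,\sigma(g^{\pm1})\xi\rangle\,\sigma(g^{\pm1})\xi$ converge in Hilbert--Schmidt norm to a positive operator $Q_\xi$. It commutes with $\sigma$, has trace at most $\|\xi\|^2$, and satisfies
\begin{equation}\label{HS}
\lim_N\E^N_g|\langle\sigma(g)\xi,\xi\rangle|^2=\|Q_\xi\|_{HS}^2 .
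\end{equation}
We have $Q_\xi=0$ exactly when $\xi$ is weakly mixing. Thus $\xi$ is weakly mixing if and only if $\langle\sigma(g)\xi,\xi\rangle$ is null. In that case $\xi\otimes\xi$ is weakly mixing as well, and
\begin{equation}\label{wm}
\sup_{\|\eta\|\le1}\E^N_g|\langle\sigma(g^{\pm1})\xi,\eta\rangle|\longrightarrow0 .
\end{equation}

\begin{definition}
The group $G$ is \emph{CR} (countably many representations) if it has at most countably many equivalence classes of finite dimensional irreducible representations.
\end{definition}

A finitely generated torsion group is CR: by Schur's theorem its finite dimensional representations have finite image, and it has only countably many subgroups of finite index. Kazhdan groups are CR by a theorem of Wang \cite{W}. So are the groups with no non-trivial finite dimensional representation, among them all infinite finitely generated simple groups.

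\section{A structure theorem for conjugation averages}\label{sec:conj}

Let $\sigma$ be a representation on a Hilbert space $\Hcal$, not necessarily separable, and let $b\in\Hcal$. Taking a weak limit in $M$ along a fixed nonprincipal ultrafilter, set
\begin{equation}\label{theta}
\theta(v)=\lim_M\E^M_s\,\sigma(svs^{-1})b,\qquad v\in G .
\end{equation}
Since the $\mu_M$ need not be asymptotically invariant, $\theta$ need not be a class function. Nevertheless the random walk cannot distinguish it from one.

\begin{theorem}\label{thm:conj}
There is a function $\zeta:G\to\Hcal$, constant on conjugacy classes and bounded in norm by $\|b\|$, such that $\|\theta(v)-\zeta(v)\|$ is null. If $G$ is CR, then $\zeta$ can be taken to have relatively compact range.
\end{theorem}

\begin{definition}
A \emph{stationary state} is a positive definite function $\omega$ on $G$ with $\omega(\id)=1$ and $\omega(v)=\sum_s\mu(s)\omega(svs^{-1})$ for all $v$.
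\end{definition}

Under pointwise convergence the stationary states form a metrizable compact convex set $\Scal$. We extend bounded functions on $G$ linearly to the $*$-algebra $\ell^1(G)$, and for $a\in\ell^1(G)$ we put $a_M=\E^M_s\,sas^{-1}$.

We need to know the extreme points of $\Scal$. Their relation to factor representations is studied by Ben Ayun \cite{BA}. We make no claim of priority for the next lemma, but give a full proof.

\begin{lemma}\label{lem:ext}
Let $\omega$ be an extreme point of $\Scal$. Then
\begin{equation}\label{fact}
\lim_M\omega(a_M^*a_M)=|\omega(a)|^2\qquad(a\in\ell^1(G)).
\end{equation}
Moreover, $\omega$ is either null or the normalized character of a finite dimensional irreducible representation.
\end{lemma}

\begin{proof}
Write $\omega(g)=\langle\pi(g)\Omega,\Omega\rangle$ with $\Omega$ cyclic, and regard $\omega$ as a normal state on the von Neumann algebra $R=\pi(G)''$. The map
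\[
\Phi(x)=\sum_s\mu(s)\pi(s)x\pi(s)^{-1}
\]
is normal, positive and unital on $R$. Call a normal functional $\psi$ stationary if $\psi\circ\Phi=\psi$. It suffices to check this equality on $\pi(G)$.

If $e\in R$ is a central projection, then $\omega(e\,\cdot)$ and $\omega((1-e)\,\cdot)$ are positive and stationary. By extremality $\omega(e\,\cdot)=\omega(e)\omega$, so $\omega(e)$ is $0$ or $1$. As $\Omega$ is cyclic, $e$ is $0$ or $1$. Hence $R$ is a factor.

Let $\psi\ne0$ be positive and stationary, and let $1-q$ be its support projection. From $\psi(\Phi(q))=\psi(q)=0$ we get $\pi(s)q\pi(s)^{-1}\le q$ for $s$ in the support of $\mu$, and hence for all $s\in G$. Using also $s^{-1}$ we see that $q$ is central. Thus $q=0$ and $\psi$ is faithful.

Now let $\psi$ be Hermitian and stationary, with Jordan decomposition $\psi_+-\psi_-$. Then $\psi=\psi_+\circ\Phi-\psi_-\circ\Phi$ and $\|\psi_\pm\circ\Phi\|=\psi_\pm(1)=\|\psi_\pm\|$. By uniqueness of the Jordan decomposition, $\psi_+$ and $\psi_-$ are stationary. Their supports are orthogonal, so one of them vanishes. In particular $\psi(1)=0$ forces $\psi=0$. Taking real and imaginary parts, we conclude that
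\begin{equation}\label{unique}
\text{every stationary normal functional is a multiple of }\omega .
\end{equation}

By convexity $\|\Phi(x)\Omega\|^2\le\omega(\Phi(x^*x))=\|x\Omega\|^2$, so $x\Omega\mapsto\Phi(x)\Omega$ extends to a contraction $P$. A vector $\xi$ fixed by $P$ is also fixed by $P^*$, and then $x\mapsto\langle x\Omega,\xi\rangle$ is stationary. By \eqref{unique}, $\xi$ is a multiple of $\Omega$. Von Neumann's theorem for $P$ now gives
\[
\pi(a_M)\Omega=\frac1M\sum_{n=1}^MP^n\pi(a)\Omega\longrightarrow\omega(a)\Omega ,
\]
which proves \eqref{fact}.

If $\omega$ is not null, $\pi$ contains a finite dimensional irreducible representation $\rho$. The $\rho$-isotypic projection is central in $R$, so $\pi$ is a multiple of $\rho$ and $R$ is a matrix algebra. Its normalized trace is stationary, and by \eqref{unique} it equals $\omega$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:conj}]
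We may assume $\|b\|=1$. By \eqref{inv},
\[
\sum_t\mu(t)\theta(tvt^{-1})=\theta(v).
\]
Hence $\theta(a_M)=\theta(a)$ for $a\in\ell^1(G)$, and $\omega_0(v)=\langle\theta(v),b\rangle$ is a stationary state. Convexity and weak lower semicontinuity of the norm give $\|\theta(a)\|^2\le\omega_0(a^*a)$.

By Choquet's theorem $\omega_0=\int\omega\,d\lambda(\omega)$, where $\lambda$ is a probability measure on the extreme points of $\Scal$. By \eqref{fact} and dominated convergence,
\[
\|\theta(a)\|^2=\|\theta(a_M)\|^2\le\int\omega(a_M^*a_M)\,d\lambda(\omega)\longrightarrow\int|\omega(a)|^2\,d\lambda(\omega).
\]
So there is a linear contraction $W:L^2(\lambda)\to\Hcal$ with $\theta(v)=W\hat v$, where $\hat v(\omega)=\omega(v)$.

Let $D$ be the set of extreme points which are not null. It is a Borel set, being defined by $\lim_N\E^N_v|\omega(v)|^2>0$. Put $\zeta(v)=W(1_D\hat v)$. The members of $D$ are normalized characters, so $\zeta$ is a class function. Also
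\[
\E^N_v\|\theta(v)-\zeta(v)\|^2\le\int_{\omega\notin D}\E^N_v|\omega(v)|^2\,d\lambda(\omega)\longrightarrow0 .
\]
If $G$ is CR then $D$ is countable, and the functions which are supported on $D$ and bounded by $1$ form a compact subset of $L^2(\lambda)$.
\end{proof}

\section{Double averages along the random walk}\label{sec:avg}

We turn to a criterion for the vanishing of double averages. With a view to Kazhdan groups, we let the system vary with the length of the average.

\begin{theorem}\label{thm:crit}
Let $(X_i,\nu_i)$ be systems, let $h_i,f_i$ be measurable functions on $X_i$ bounded by $1$, and let $N_i\to\infty$. Suppose that there is a positive definite function $\psi$ on $G$ with
\begin{equation}\label{H}
\lim_i\int\big(\E^{N_i}_z f_i(vzy)f_i(wzy)\big)^2\,d\nu_i(y)=\psi(wv^{-1})
\end{equation}
for all $v,w\in G$. Assume one of the following:
\begin{enumerate}
\item[(a)] $G$ is CR and $\psi$ is null;
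\item[(b)] the function $\kappa(t)=\limsup_N\E^N_z\,\psi(tzt^{-1}z^{-1})$ is null.
\end{enumerate}
Then $\|\E^{N_i}_g\,T_gh_i\cdot T_g^2f_i\|_2\to0$.
\end{theorem}

The two applications of the Cauchy--Schwarz inequality are contained in the following lemmas. In both of them $h,f$ are functions bounded by $1$ on a single system, the implied constants are absolute, and
\[
C_N(v)=\Big(\int\big(\E^N_z f(zy)f(vzvy)\big)^2\,d\nu(y)\Big)^{1/2}.
\]

\begin{lemma}\label{lem:cs1}
For all $H,N\ge1$,
\[
\|\E^N_g\,T_gh\cdot T_g^2f\|_2^4\le\frac1H+\frac2{H^2}\sum_{m=1}^{H-1}m\,\E^m_vC_N(v)+O(H/N).
\]
\end{lemma}

\begin{proof}
Let $U=\E^N_gT_gh\cdot T_g^2f$, so that $|U|\le1$ and
\[
\|U\|_2^2=\E^N_g\int U(x)h(gx)f(g^2x)\,d\nu(x).
\]
Let $\xi_1,\dots,\xi_H$ be independent with law $\mu$ and put $u_j=\xi_j\cdots\xi_1$. By \eqref{inv} we may replace $g$ by $u_jz$, where $z$ is independent of the $\xi$'s and has law $\mu_N$. Substituting $x=z^{-1}y$ and averaging over $j$, we get
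\[
\|U\|_2^2=\E\int U(z^{-1}y)\,\frac1H\sum_{j=1}^Hh(u_jy)f(u_jzu_jy)\,d\nu(y)+O(H/N).
\]
By the Cauchy--Schwarz inequality, $\|U\|_2^4\le H^{-2}\sum_{j,k}J_{jk}+O(H/N)$, where
\[
J_{jk}=\E\int h(u_jy)h(u_ky)f(u_jzu_jy)f(u_kzu_ky)\,d\nu(y).
\]
Clearly $J_{jj}\le1$. For $j<k$ write $u_k=vu_j$. Then $v$ has law $\mu^{*(k-j)}$ and is independent of $z'=u_jz$. Replacing $y$ by $u_j^{-1}y$ gives
\[
J_{jk}=\E\int h(y)h(vy)f(z'y)f(vz'vy)\,d\nu(y).
\]
The law of $z'$ is within $2H/N$ of $\mu_N$, so
\[
J_{jk}\le\sum_v\mu^{*(k-j)}(v)C_N(v)+O(H/N).
\]
It remains to note that $\sum_{j=1}^{k-1}\mu^{*(k-j)}=(k-1)\mu_{k-1}$.
\end{proof}

On the space $L^2(X\times G\times G,\ \nu\times\mu_N\times\mu_N)$ define a representation $\sigma$ and vectors $a_v$ by
\begin{equation}\label{av}
\sigma(g)F(y,z,z')=F(g^{-1}y,z,z'),\qquad a_v(y,z,z')=f(vzy)f(vz'y).
\end{equation}

\begin{lemma}\label{lem:cs2}
For all $M,N\ge1$ and $v\in G$,
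\[
C_N(v)^2\le\E^M_s\langle\sigma(svs^{-1})a_{\id},a_v\rangle+O(M/N).
\]
\end{lemma}

\begin{proof}
By \eqref{inv} we may replace $z$ by $zs$, where $s$ is independent of $z$ and has law $\mu_M$. Then by the Cauchy--Schwarz inequality,
\[
C_N(v)^2\le\E^M_s\int\big(\E^N_zf(zsy)f(vzsvy)\big)^2\,d\nu(y)+O(M/N).
\]
After replacing $y$ by $(sv)^{-1}y$, the integral becomes
\[
\int\big(\E^N_zf(z\,sv^{-1}s^{-1}y)f(vzy)\big)^2\,d\nu(y)=\langle\sigma(svs^{-1})a_{\id},a_v\rangle .\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:crit}]
It is enough to prove convergence to $0$ along an arbitrary nonprincipal ultrafilter on the indices $i$. Limits of uniformly bounded functions along this ultrafilter commute with averaging over a fixed probability measure on $G$. Let $C(v)$ be the limit of the numbers $C_{N_i}(v)$ formed with $f_i$. By lemma \ref{lem:cs1} it suffices to show that $C$ is null.

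Form the Hilbert space ultraproduct $\Hcal$ of the spaces in \eqref{av}. It carries a representation $\sigma$ and vectors $a_v$ of norm at most $1$, and \eqref{H} says that
\begin{equation}\label{gram}
\langle a_v,a_w\rangle=\psi(wv^{-1}).
\end{equation}
Define $\theta$ by \eqref{theta} with $b=a_{\id}$. In lemma \ref{lem:cs2} take the limit first in $i$ and then in $M$. This yields $C(v)^2\le\langle\theta(v),a_v\rangle$. With $\zeta$ as in theorem \ref{thm:conj}, it therefore remains to prove
\begin{equation}\label{goal}
\E^N_v\langle\zeta(v),a_v\rangle\longrightarrow0 .
\end{equation}

Assume (a). Write $\psi(g)=\langle\pi(g)\xi,\xi\rangle$ with $\xi$ cyclic. Since $\psi$ is null, $\xi$ is weakly mixing. By \eqref{gram} there is an isometry $V$ with $a_v=V\pi(v^{-1})\xi$, so by \eqref{wm} the function $\langle\eta,a_v\rangle$ is null for each $\eta\in\Hcal$. The range of $\zeta$ has a finite $\ep$-net $\eta_1,\dots,\eta_r$, and
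\[
|\langle\zeta(v),a_v\rangle|\le\ep+\sum_{l=1}^r|\langle\eta_l,a_v\rangle| .
\]
As $\ep$ is arbitrary, \eqref{goal} follows.

Assume (b). Let $\xi_1,\dots,\xi_H$ have law $\mu$ and let $w$ have law $\mu_N$, all of them independent. The elements
\[
v_j=\xi_{j+1}\cdots\xi_H\,w\,\xi_1\cdots\xi_j,\qquad 1\le j\le H,
\]
are conjugate to one another, and each has law within $2H/N$ of $\mu_N$. Since $\zeta$ is a class function,
\[
\E^N_v\langle\zeta(v),a_v\rangle=\E\Big\langle\zeta(v_1),\frac1H\sum_{j=1}^Ha_{v_j}\Big\rangle+O(H/N).
\]
For $j<k$ we have $v_j=tz$ and $v_k=zt$, where $t=\xi_{j+1}\cdots\xi_k$ and $z=\xi_{k+1}\cdots\xi_Hw\xi_1\cdots\xi_j$. Here $z$ is independent of $t$ and its law is within $2H/N$ of $\mu_N$. By \eqref{gram}, $\langle a_{v_k},a_{v_j}\rangle=\psi(tzt^{-1}z^{-1})$. The Cauchy--Schwarz inequality now gives
\[
\limsup_N|\E^N_v\langle\zeta(v),a_v\rangle|^2\le\frac1H+\frac2{H^2}\sum_{m=1}^{H-1}m\,\E^m_t\kappa(t).
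\]
Letting $H\to\infty$ we obtain \eqref{goal}.
\end{proof}

For a fixed system and a fixed $f$, condition \eqref{H} always holds. Let $\Ical$ be the $\sigma$-algebra of invariant sets and put
\begin{equation}\label{psi}
\phi_y(g)=\E(f\cdot T_gf\mid\Ical)(y),\qquad\psi(g)=\int\phi_y(g)^2\,d\nu(y).
\end{equation}
Almost every $\phi_y$ is positive definite, and hence so is $\psi$. The MET applied to $T_vf\cdot T_wf$ gives \eqref{H}.

\section{Double recurrence for mixing actions}\label{sec:mix}

Our first application uses only condition (b). A system is \emph{mixing} if $\int f\cdot T_gf\,d\nu\to0$ as $g\to\infty$ for each $f\in L^2$ of mean zero. The \emph{FC-center} of $G$ is the subgroup of elements with finite conjugacy class. In a finitely generated group it has infinite index unless the group is virtually abelian.

\begin{theorem}\label{thm:mix}
Suppose that the FC-center of $G$ has infinite index and that $(X,\nu)$ is mixing. Then for bounded $f_1,f_2$,
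\[
\E^N_g\,T_gf_1\cdot T_g^2f_2\longrightarrow\int f_1\,d\nu\int f_2\,d\nu\qquad\text{in }L^2 .
\]
For every measurable $A$ the function $\nu(A\cap g^{-1}A\cap g^{-2}A)-\nu(A)^3$ is null.
\end{theorem}

\begin{proof}
For constant $f_2$ the first assertion is the MET. We may therefore assume that $f_2$ has mean zero and that $|f_1|,|f_2|\le1$. The system is ergodic, so the function \eqref{psi} is $\psi(g)=(\int f_2\cdot T_gf_2\,d\nu)^2$, which vanishes at infinity.

If $t$ is outside the FC-center and $F$ is finite, the set $\{z:tzt^{-1}z^{-1}\in F\}$ is a finite union of cosets of the centralizer of $t$, and so it is null. Hence $\kappa(t)=0$. The FC-center is itself null, so condition (b) holds and theorem \ref{thm:crit} applies.

Put $I(g)=\nu(A\cap g^{-1}A\cap g^{-2}A)$. The first assertion, for the mixing systems $X$ and $X\times X$, gives $\E^N_gI(g)\to\nu(A)^3$ and $\E^N_gI(g)^2\to\nu(A)^6$. Thus $\E^N_g(I(g)-\nu(A)^3)^2\to0$.
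\end{proof}

\section{Double recurrence for CR groups}\label{sec:CR}

The compact vectors in $L^2(X,\nu)$ form the space $L^2(\Zcal)$ of an invariant $\sigma$-algebra $\Zcal$, the \emph{Kronecker factor}. On $L^2(\Zcal)$ the operators $T_g$ extend to a strongly continuous family $T_k$ indexed by the Bohr compactification $K$. We write $\tilde f=\E(f\mid\Zcal)$.

\begin{theorem}\label{thm:CR}
Let $G$ be CR and let $(X,\nu)$ be any system, ergodic or not.
\begin{enumerate}
\item[(i)] For bounded $f_1,f_2$,
\[
\E^N_g\,T_gf_1\cdot T_g^2f_2\longrightarrow\int_KT_k\tilde f_1\cdot T_k^2\tilde f_2\,dk\qquad\text{in }L^2 .
\]
\item[(ii)] For bounded $f_0,f_1,f_2$, the following function of $g$ is null:
\[
\int f_0\cdot T_gf_1\cdot T_g^2f_2\,d\nu-\int\tilde f_0\cdot T_g\tilde f_1\cdot T_g^2\tilde f_2\,d\nu .
\]
\item[(iii)] For every measurable $A$ and $\ep>0$, the set
\[
\{g\in G:\nu(A\cap g^{-1}A\cap g^{-2}A)>\nu(A)^3-\ep\}
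\]
has positive lower density.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) are counterparts of theorems of Bergelson, Host and Kra \cite{BHK} for ergodic actions of $\Z$. Some hypothesis on the group is needed. In the infinite dihedral group $g^2=\id$ on a set of density $1/2$, and (i) fails for a Bernoulli action even with $f_1=1$. Consequently (i) also fails for non-abelian free groups.

The next lemma takes care of non-ergodic systems.

\begin{lemma}\label{lem:null}
If $G$ is CR and $f$ is bounded and weakly mixing, the function $\psi$ in \eqref{psi} is null.
\end{lemma}

\begin{proof}
Let $\rho$ be an irreducible representation of finite dimension $d$, with character $\chi$. For any positive definite function $\phi(g)=\langle\pi(g)\xi,\xi\rangle$, the limit
\[
m_\rho(\phi)=\lim_N d\,\E^N_g\,\overline{\chi(g)}\phi(g)
\]
exists and is the squared norm of the $\rho$-isotypic component of $\xi$. Indeed, the weakly mixing part of $\xi$ contributes a null function, and for the compact part this is Schur orthogonality on $K$.

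The function $\int\phi_y\,d\nu(y)$ is null by hypothesis, so dominated convergence gives $\int m_\rho(\phi_y)\,d\nu(y)=0$. Hence $m_\rho(\phi_y)=0$ almost everywhere. There are only countably many $\rho$, so almost every $\phi_y$ is null. By dominated convergence again, $\psi$ is null.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:CR}]
(i) The function $f_2-\tilde f_2$ is bounded and weakly mixing. By lemma \ref{lem:null} and case (a) of theorem \ref{thm:crit}, its contribution tends to $0$. So we may replace $f_2$ by $\tilde f_2$.

The orbit of $\tilde f_2$ is relatively compact. Given $\ep>0$, there are a partition $G=E_1\cup\dots\cup E_r$ and translates $e_1,\dots,e_r$ of $\tilde f_2$ such that $\|T_g^2\tilde f_2-e_l\|_2<\ep$ for $g\in E_l$. For $h=f_1-\tilde f_1$ we get
\[
\|\E^N_gT_gh\cdot T_g^2\tilde f_2\|_2\le\ep\|h\|_\infty+\|f_2\|_\infty\sum_{l=1}^r\|\E^N_g1_{E_l}(g)T_gh\|_2 .
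\]
The sum tends to $0$ by \eqref{wm}, so we may also replace $f_1$ by $\tilde f_1$. Finally, $k\mapsto T_k\tilde f_1\cdot T_k^2\tilde f_2$ is a continuous map from $K$ to $L^2$, and $\mu_N$ converges to Haar measure.

(ii) Put $I(g)=\int f_0\cdot T_gf_1\cdot T_g^2f_2\,d\nu$. Then $I(g)^2$ is the same expression formed with the functions $f_j\otimes f_j$ on $X\times X$. If $f_1$ or $f_2$ is weakly mixing, so is its tensor square, and (i) gives $\E^N_gI(g)^2\to0$. Up to a null function we may thus replace $f_1,f_2$ by $\tilde f_1,\tilde f_2$. The product $T_g\tilde f_1\cdot T_g^2\tilde f_2$ is $\Zcal$-measurable, so $f_0$ can then be replaced by $\tilde f_0$.

(iii) Let $f=\E(1_A\mid\Zcal)$. The function $J(k)=\int f\cdot T_kf\cdot T_k^2f\,d\nu$ is continuous on $K$, and $J(\id)=\int f^3\,d\nu\ge\nu(A)^3$. The open set $\{J>\nu(A)^3-\ep/2\}$ has positive Haar measure, so its preimage in $G$ has positive lower density. By (ii), $\nu(A\cap g^{-1}A\cap g^{-2}A)>J(g)-\ep/2$ outside a null set.
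\end{proof}

\subsection{Kazhdan groups}
In the presence of property (T) the length of the walk can be chosen independently of the system.

\begin{theorem}\label{thm:T}
Let $G$ have property (T) and let $\ep>0$. There are $N_0$ and $D$ with the following property. If $(X,\nu)$ is a system in which the functions of mean zero contain no nonzero subrepresentation of dimension less than $D$, then
\[
\Big\|\E^N_g\,T_gf_1\cdot T_g^2f_2-\int f_1\,d\nu\int f_2\,d\nu\Big\|_2\le\ep
\]
whenever $N\ge N_0$ and $|f_1|,|f_2|\le1$.
\end{theorem}

\begin{proof}
The support of $\mu$ contains a finite generating set. By property (T) there is $\beta>0$ such that, in every representation $\sigma$ without invariant vectors, the operator $P=\sum_s\mu(s)\sigma(s)$ satisfies
\[
\operatorname{Re}\langle(1-P)\xi,\xi\rangle=\tfrac12\sum_s\mu(s)\|\sigma(s)\xi-\xi\|^2\ge\beta\|\xi\|^2 .
\]
Since $\|(1-P)\E^N_g\sigma(g)\|\le2/N$, the MET holds in operator norm, with error at most $2/(\beta N)$, in all representations.

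Suppose the theorem fails. Then there are counterexamples $(X_i,\nu_i)$ with $N_i,D_i\to\infty$. We may assume $D_i\ge2$, so that the systems are ergodic. By the uniform MET we may subtract the mean of the second function. After halving it, we have functions $h_i,f_i$ bounded by $1$, with $\int f_i\,d\nu_i=0$, for which $\|\E^{N_i}_gT_gh_i\cdot T_g^2f_i\|_2\ge\ep/4$ for large $i$.

Pass to a subsequence along which $\phi_i(g)=\int f_i\cdot T_gf_i\,d\nu_i$ converges pointwise to some $\phi$. By the uniform MET, \eqref{H} holds with $\psi=\phi^2$. The operator $Q_{f_i}$ has trace at most $1$, and each of its nonzero eigenvalues has multiplicity at least $D_i$. Hence $\|Q_{f_i}\|_{HS}^2\le1/D_i$, and the uniform version of \eqref{HS} gives
\[
\E^H_g\phi_i(g)^2\le\frac1{D_i}+\frac2{\beta H}.
\]
Letting $i\to\infty$ we see that $\psi$ is null. This contradicts case (a) of theorem \ref{thm:crit}.
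\end{proof}

For example, let $G=SL_3(\Z)$ act on $X=SL_3(\mathbb F_p)$ and let $\mu$ be finitely supported. The least dimension of a non-trivial representation of $SL_3(\mathbb F_p)$ tends to infinity with $p$. Thus the mixing of three-term progressions in these groups, proved by Tao \cite{T} with $g$ ranging over the whole group, holds to within $\ep$ for all large $p$ with $g$ drawn from a single finitely supported distribution on $SL_3(\Z)$.

\section{Double recurrence for infinite groups}\label{sec:main}

We need two classical results. The first is the counting form of Roth's theorem (see \cite{TV} or the introduction of \cite{T}): for each $\delta>0$ there is $c_0(\delta)>0$ such that, if $L$ is a finite abelian group and $E\subset L$ has $|E|\ge\delta|L|$, then $a,a+g,a+2g\in E$ for at least $c_0(\delta)|L|^2$ pairs $(a,g)$. The second is the theorem of Hall and Kulatilaka \cite{HKu}, found also by Kargapolov, that an infinite locally finite group has an infinite abelian subgroup.

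\begin{theorem}\label{thm:main}
For every $\delta>0$ there is $c(\delta)>0$ with the following property. Let $G$ be any infinite group acting by measure preserving transformations on a probability space $(X,\nu)$, and let $\nu(A)\ge\delta$. Then
\[
\nu(A\cap g^{-1}A\cap g^{-2}A)\ge c(\delta)
\]
for infinitely many $g\in G$.
\end{theorem}

\begin{proof}
Denote the left side by $I_A(g)$. Put $c_1=\frac\delta2c_0(\delta/4)$ and $c(\delta)=\frac12\min(c_1,\delta^3)$.

Suppose first that $G$ has arbitrarily large finite abelian subgroups $L$. For $x$ in a set of measure at least $\delta/2$, the set $\{a\in L:ax\in A\}$ has density at least $\delta/2$. Counting its progressions and integrating over $x$, we find that the mean of $I_A$ over $L$ is at least $c_1$. So $I_A\ge c_1/2$ on at least $c_1|L|/2$ elements.

Suppose next that $t\in G$ has infinite order. We argue in the same way with $\{1\le n\le N:t^nx\in A\}$, regarded as a subset of $\Z/2N\Z$. Its progressions modulo $2N$ are progressions of integers, so
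\[
N\sum_{|n|<N}I_A(t^n)\ge c_1(2N)^2 .
\]
Hence $I_A(t^n)\ge c_1/2$ for infinitely many $n$.

In the remaining case $G$ is a torsion group with no infinite abelian subgroup. It is therefore not locally finite, and it contains an infinite finitely generated subgroup $G_0$. Being a finitely generated torsion group, $G_0$ is CR. Apply theorem \ref{thm:CR}(iii) to $G_0$, with any fully supported $\mu$. The set $\{g\in G_0:I_A(g)>\delta^3/2\}$ has positive lower density. Finite subsets of $G_0$ are null, so this set is infinite.
\end{proof}

The exponent $2$ cannot be replaced by an arbitrary integer. This follows at once from a construction of Adian.

\begin{prop}\label{prop:adian}
For every prime $p\ge665$ there are an infinite finitely generated group $G$, a measure preserving action of $G$, and a set $A$ of measure $1/p$, such that $\nu(A\cap g^{-1}A\cap g^{-p}A)=0$ for all $g\ne\id$.
\end{prop}

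\begin{proof}
Adian \cite{A} constructs a finitely generated torsion-free group $\tilde G$ with an infinite cyclic central subgroup $\langle d\rangle$, such that $\tilde G/\langle d\rangle$ is infinite of exponent $p$. Let $G=\tilde G/\langle d^p\rangle$, and let $Z$ be the image of $\langle d\rangle$, which has order $p$. If $x^p=d^{pn}$ in $\tilde G$, then $(xd^{-n})^p=1$ and so $x=d^n$. Thus for every $g\ne\id$ in $G$, either $g$ or $g^p$ is a non-trivial element of $Z$. Take an essentially free action of $G$, for instance a Bernoulli action, and let $A$ be a fundamental domain for $Z$.
\end{proof}

We close by returning to the setting of \cite{FG}. A non-singular action on $(Y,\rho)$ is \emph{SAT} if $\sup_\gamma\rho(\gamma^{-1}B)=1$ whenever $\rho(B)>0$. Every stationary system is a factor of a measure preserving extension of an SAT system \cite[\S3]{FG}. When this extension is a direct product, the conjugation argument of \cite[\S2]{FG} can be combined with theorem \ref{thm:main}.

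\begin{prop}\label{prop:stat}
Let $G$ be a countably infinite group, $(Y,\rho)$ an SAT action and $(X,\nu)$ a measure preserving action. For every $A\subset Y\times X$ of positive measure there is $h\ne\id$ such that $A\cap h^{-1}A\cap h^{-2}A$ has positive measure.
\end{prop}

\begin{proof}
The map $y\mapsto A_y$ sending $y$ to the section of $A$ takes values in a separable part of the measure algebra of $X$. Choose $A'$ in its essential range with $\delta=\nu(A')>0$, and let $c=c(\delta)$. Then $B=\{y:\nu(A_y\triangle A')<c/6\}$ has positive measure.

Consider the invariant probability measures on $\{0,1\}^G$ which give mass at least $\delta$ to the cylinder $S=\{x:x(\id)=1\}$. They form a compact set, and by theorem \ref{thm:main} it is covered by the open conditions $I_S(g)>c/2$, $g\ne\id$. So there is a finite $F\subset G\setminus\{\id\}$ such that every set $E$ of measure at least $\delta$, in any system, has $I_E(g)>c/2$ for some $g\in F$.

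Choose $\gamma$ with $\rho(\gamma^{-1}B)$ so close to $1$ that, by non-singularity, the sets $g^{-j}\gamma^{-1}B$ with $g\in F$ and $0\le j\le2$ have an intersection of positive measure. Take $g\in F$ with $I_{\gamma^{-1}A'}(g)>c/2$ and put $h=\gamma g\gamma^{-1}$. Then $I_{A'}(h)>c/2$, and $B\cap h^{-1}B\cap h^{-2}B$ has positive measure. For $y$ in the latter set, the section of $A\cap h^{-1}A\cap h^{-2}A$ over $y$ is $\bigcap_{j=0}^2h^{-j}A_{h^jy}$. Its measure is at least $I_{A'}(h)-3c/6>0$.
\end{proof}

The conclusion passes to factors of $Y\times X$. We do not know whether it holds for every stationary action of every infinite group.

\begin{thebibliography}{BMZ}

\bibitem[A]{A} S. I. Adian, \emph{The Burnside problem and identities in groups}, Springer, 1979.

\bibitem[BA]{BA} G. Ben Ayun, \emph{Stationary states on a $C^*$-algebra for an inner action}, arXiv:2609.12133.

\bibitem[BHK]{BHK} V. Bergelson, B. Host and B. Kra, \emph{Multiple recurrence and nilsequences}, Invent. Math. \textbf{160} (2005), 261--303.

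\bibitem[BM]{BM} V. Bergelson and R. McCutcheon, \emph{Central sets and a non-commutative Roth theorem}, Amer. J. Math. \textbf{129} (2007), 1251--1275.

\bibitem[BMZ]{BMZ} V. Bergelson, R. McCutcheon and Q. Zhang, \emph{A Roth theorem for amenable groups}, Amer. J. Math. \textbf{119} (1997), 1173--1211.

\bibitem[BR]{BR} V. Bergelson and S. Rodr\'iguez-Mart\'in, \emph{Product sets in sets of returns and positivity of symmetric ergodic averages}, arXiv:2608.02873.

\bibitem[BHR]{BHR} A. Bhangale, P. Harsha and S. Roy, \emph{Mixing of 3-term progressions in quasirandom groups}, ITCS 2022, LIPIcs \textbf{215}, 20:1--20:9.

\bibitem[BH]{BH} R. Boutonnet and C. Houdayer, \emph{Stationary characters on lattices of semisimple Lie groups}, Publ. Math. IH\'ES \textbf{133} (2021), 1--46.

\bibitem[F]{F} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

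\bibitem[FG]{FG} H. Furstenberg and E. Glasner, \emph{Recurrence for stationary group actions}, in: From Fourier analysis and number theory to Radon transforms and geometry, Dev. Math. \textbf{28}, Springer, 2013.

\bibitem[HKu]{HKu} P. Hall and C. R. Kulatilaka, \emph{A property of locally finite groups}, J. London Math. Soc. \textbf{39} (1964), 235--239.

\bibitem[HK]{HK} Y. Hartman and M. Kalantar, \emph{Stationary $C^*$-dynamical systems}, J. Eur. Math. Soc. \textbf{25} (2023), 1783--1821.

\bibitem[P]{P} S. Peluse, \emph{Mixing for three-term progressions in finite simple groups}, Math. Proc. Cambridge Philos. Soc. \textbf{165} (2018), 279--286.

\bibitem[S]{S} J. Solymosi, \emph{Roth-type theorems in finite groups}, European J. Combin. \textbf{34} (2013), 1454--1458.

\bibitem[T]{T} T. Tao, \emph{Mixing for progressions in nonabelian groups}, Forum Math. Sigma \textbf{1} (2013), e2.

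\bibitem[TV]{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem[W]{W} S. P. Wang, \emph{On isolated points in the dual spaces of locally compact groups}, Math. Ann. \textbf{218} (1975), 19--34.

\end{thebibliography}

\end{document}
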